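# A linear vertex kernel for Subset Feedback Arc Set in Tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subset-FAST asks whether at most $k$ arcs can be deleted from a tournament so that no directed cycle passes through a given set of terminals. We give a kernel with at most $134k$ vertices. This improves the $O(k^2)$ bound of Jana, Kanesh, Kundu, Lokshtanov and Saurabh and answers their open question. We also give a polynomial-time 5-approximation, and we improve the running time of the exact algorithm from $2^{O(\sqrt k\log k)}+n^{O(1)}$ to $2^{O(\sqrt k)}+n^{O(1)}$. The last result comes from a bound on the number of small cuts in a tournament, which also answers a question of Fomin and Pilipczuk.

## 1. Introduction

An instance of **Subset-FAST** consists of a tournament $T$ on $n$ vertices, a set $S\subseteq V(T)$ of *terminals*, and an integer $k\ge 0$. A *solution* is a set of arcs whose deletion leaves no directed cycle through a terminal. Let $\operatorname{opt}(T,S)$ be the minimum size of a solution. The question is whether $\operatorname{opt}(T,S)\le k$. The case $S=V(T)$ is Feedback Arc Set in Tournaments (FAST).

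### Previous results

FAST has kernels with $O(k)$ vertices [3, 11] and algorithms with running time $2^{O(\sqrt k)}n^{O(1)}$ [7, 8, 10]. To my knowledge, the best previous results for Subset-FAST are the following.

- **Kernel.** Jana, Kanesh, Kundu, Lokshtanov and Saurabh [9] gave a kernel with $O(k^2)$ vertices and asked for a linear one. Bai [1] gave a kernel with $O((\alpha k)^2)$ vertices, given an $\alpha$-approximation algorithm.
- **Approximation.** The ratio $O(\log \operatorname{opt}\,\log\log \operatorname{opt})$ is inherited from general digraphs [6]. Bai [1] notes that no constant ratio was known.
- **Exact algorithm.** Jana et al. [9] achieved time $2^{O(\sqrt k\log k)}+n^{O(1)}$.

### New results

All our algorithms are deterministic.

**Theorem 1 (linear kernel).** There is a polynomial-time algorithm that, given an instance $(T,S,k)$ of Subset-FAST, either correctly answers No or outputs an equivalent instance $(T',S',k')$ with $k'\le k$ and $|V(T')|\le 134k'$.

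**Theorem 2.** A solution of size at most $5\operatorname{opt}(T,S)$ can be found in polynomial time.

**Theorem 3.** Subset-FAST can be solved in time $2^{O(\sqrt k)}+n^{O(1)}$.

A vertex set $X$ in a digraph is a *$k$-cut* if at most $k$ arcs enter $X$. A digraph is *semicomplete* if it contains a spanning tournament.

**Theorem 4.** Every semicomplete digraph on $n$ vertices has at most $(n+1)e^{4\sqrt{2k}}$ $k$-cuts.

Fomin and Pilipczuk [8] proved the bound $2^{O(\sqrt{k\log k})}n$ for semicomplete digraphs of cutwidth at most $k$, and asked whether the logarithm can be removed. Theorem 4 removes both the logarithm and the cutwidth hypothesis.

### Method and credit

The kernels in [1, 9] divide the non-terminals into classes. In each class they shrink the set of vertices whose in- and out-degrees exceed a threshold of order at least $k$. Since there can be $\Omega(k)$ classes, the resulting bounds are at least quadratic.

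We use a similar shrinking step, including the observation from [9] that only numbers of neighbours need to be preserved. The new ingredient is a separate threshold for each class, computed from an approximate solution. An exchange argument shows that these thresholds are safe (Lemma 9). A covering argument bounds their total contribution by $O(k)$ (Lemma 8).

The bound on the number of terminals is from [9], and we include a short proof. Theorem 2 extends the degree-ordering approach of Coppersmith, Fleischer and Rudra [4] for FAST. Dynamic programming over cuts follows [8].

## 2. Layouts

We write $uv$ for an arc from $u$ to $v$, and $e(X,Y)$ for the number of arcs from $X$ to $Y$. The closed in- and out-neighbourhoods of $v$, which include $v$, are $N^-[v]$ and $N^+[v]$. Averaging gives the following fact.

> **(D)** Among any $m\ge1$ vertices of a tournament, some vertex has in-degree at least $(m-1)/2$. The same holds for out-degree.

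Let $t=|S|$. A *layout* is a map $\pi:V(T)\to\{0,1,\dots,2t\}$ that maps the terminals bijectively to the odd numbers and maps the non-terminals to even numbers. We call $\pi(v)$ the *level* of $v$. Even levels may be empty.

An arc $uv$ is *backward* if $\pi(u)>\pi(v)$. Let $F_\pi$ be the set of backward arcs. The *cost* of $\pi$ is $|F_\pi|$. The next lemma is standard; compare [1, 9].

**Lemma 5.** For every layout $\pi$, the set $F_\pi$ is a solution. The minimum cost of a layout is $\operatorname{opt}(T,S)$.

*Proof.* Every cycle of $T-F_\pi$ lies within one level, and each terminal is alone in its level. So $F_\pi$ is a solution.

Conversely, let $F$ be a solution, and order the strong components of $T-F$ topologically. Each terminal is a component by itself. Give the $i$th terminal level $2i-1$, and give a non-terminal level $2i$ if exactly $i$ terminals precede it. All backward arcs of this layout belong to $F$. ∎

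The *prefixes* of $\pi$ are the sets $\{v:\pi(v)\le i\}$ for $0\le i\le 2t$.

**Lemma 6.** Given a family $\mathcal X$ of vertex sets, one can find in time $|\mathcal X|^2n^{O(1)}$ a cheapest layout whose prefixes all belong to $\mathcal X$, or determine that there is none.

*Proof.* Such layouts correspond to chains
$$\varnothing=X_{-1}\subseteq X_0\subseteq\dots\subseteq X_{2t}=V(T),\qquad X_0,\dots,X_{2t}\in\mathcal X,$$
in which $X_i\setminus X_{i-1}$ is a single terminal for odd $i$ and contains no terminal for even $i$. The cost is $\sum_i e(X_i\setminus X_{i-1},X_{i-1})$. This is a shortest-path problem in an acyclic digraph whose nodes are the pairs $(i,X)$. ∎

## 3. Reducing the non-terminals

This section proves the main step.

**Proposition 7.** Given $(T,S)$ and a layout of cost $f$, one can construct in polynomial time a tournament $T'$ with the same terminals and at most $26f$ non-terminals such that $\operatorname{opt}(T',S)=\operatorname{opt}(T,S)$.

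### 3.1 Local thresholds

Fix a layout $\pi$ of cost $f$, and let $J=\{0,2,\dots,2t\}$. A non-terminal is *clean* if it is incident with no arc of $F_\pi$. For $j\in J$, let $B_j=\pi^{-1}(j)$, let $C_j$ be the set of clean vertices in $B_j$, and let $c_j=|C_j|$.

For every arc $uv\in F_\pi$, place two *marks* on the real line, at $\pi(v)+\frac12$ and at $\pi(u)-\frac12$. Marks are counted with multiplicity, so there are $2f$ of them. Let $\mu(a,b)$ be the number of marks in the open interval $(a,b)$. For $j\in J$ define
$$
\lambda_j=\max_{a,b}\Big(\mu(a,b)-\sum_{i\in J\cap(a,b),\ i\ne j}c_i\Big), \tag{1}
$$
where $a,b$ range over the even integers with $-2\le a<j<b\le 2t+2$.

Taking $a=j-2$ and $b=j+2$ shows that $\lambda_j\ge0$. Note that $\lambda_j$ does not depend on $c_j$.

**Lemma 8.** $\sum_{j\in J}\min(c_j,\lambda_j)\le 4f$.

*Proof.* For each $j\in J$, choose an interval $(a_j,b_j)$ attaining the maximum in (1). Then
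$$
\sum_{i\in J\cap(a_j,b_j)}\min(c_i,\lambda_i)\ \le\ \lambda_j+\sum_{i\in J\cap(a_j,b_j),\ i\neq j}c_i\ =\ \mu(a_j,b_j). \tag{2}
$$
These intervals cover $J$. Take an inclusion-minimal subfamily that covers $J$.

If three intervals have a common point, one of them is contained in the union of the other two. Hence each mark lies in at most two intervals of the subfamily. Summing (2) over the subfamily gives the bound $2\cdot 2f$. ∎

### 3.2 The exchange argument

Let $\rho$ be another layout. A vertex $v$ is *moved* if $\rho(v)\ne\pi(v)$. It *crosses* an integer $i$ if $i$ lies strictly between $\pi(v)$ and $\rho(v)$. An integer is *crossed* if some vertex crosses it.

**Lemma 9.** Among the layouts of minimum cost, let $\rho$ have the fewest moved vertices. For every $j\in J$:

- (a) if $j$ is crossed, then $c_j<\lambda_j$;
- (b) if $v\in B_j$ and $\rho(v)<j$, then $|N^-[v]\cap C_j|<\lambda_j$;
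- (c) if $v\in B_j$ and $\rho(v)>j$, then $|N^+[v]\cap C_j|<\lambda_j$.

*Proof.* Assume that $j$ is crossed or that some vertex of $B_j$ is moved, since otherwise there is nothing to prove.

Let $a$ be the largest uncrossed even integer below $j$, and let $b$ be the smallest uncrossed even integer above $j$. Then $-2\le a$ and $b\le 2t+2$. Every even integer in $(a,b)$, except possibly $j$, is crossed. Put
$$M=\{v:\ \pi(v)\in[a,b]\text{ and }\rho(v)\in[a,b]\}.$$
Since $a$ and $b$ are uncrossed,
$$
\text{every } v\notin M \text{ satisfies } \pi(v),\rho(v)\le a \ \text{ or }\ \pi(v),\rho(v)\ge b. \tag{3}
$$

Define $\eta$ to agree with $\pi$ on $M$ and with $\rho$ elsewhere. Terminals have odd levels. So, by (3), the terminals in $M$ occupy exactly the odd levels in $(a,b)$, both in $\pi$ and in $\rho$. Thus $\eta$ is a layout.

By (3), the set $M$ contains $B_j$ and every vertex that crosses an integer in $(a,b)$. In particular, it contains a moved vertex. So $\eta$ has fewer moved vertices than $\rho$, and therefore has strictly larger cost. Setting
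$$G=F_\eta\setminus F_\rho,\qquad H=F_\rho\setminus F_\eta,$$
we obtain $|H|<|G|$.

**Step 1: $|G|\le\mu(a,b)$.** Let $uv\in G$, so that $\eta(u)>\eta(v)$ and $\rho(u)\le\rho(v)$. At least one end lies in $M$. We show that $uv$ belongs to $F_\pi$ and has a mark in $(a,b)$.

- If $u,v\in M$, then $a\le\pi(v)<\pi(u)\le b$, and both marks lie in $(a,b)$.
- If only $u\in M$, then $a\le\rho(u)\le\rho(v)<\pi(u)\le b$. By (3), $\pi(v)\le a<\pi(u)$. So $uv\in F_\pi$, and its mark $\pi(u)-\frac12$ lies in $(a,b)$.
- If only $v\in M$, then $a\le\pi(v)<\rho(u)\le\rho(v)\le b$. By (3), $\pi(u)\ge b>\pi(v)$. So $uv\in F_\pi$, and its mark $\pi(v)+\frac12$ lies in $(a,b)$.

Consequently,
$$|H|<\mu(a,b). \tag{4}$$

**Step 2: charging clean vertices to $H$.** Call two vertices $w,x$ *inverted* if
$$(\pi(w)-\pi(x))(\rho(w)-\rho(x))<0.$$
If $w,x\in M$ are inverted and $w$ is clean, then the arc between them belongs to $H$. Indeed, this arc is not in $F_\pi$, so it goes from the lower $\pi$-level to the higher one. It is therefore backward in $\rho$ and not in $\eta$.

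Let $w$ be a clean vertex with $a<\pi(w)<b$. By (3), $w\in M$. A *witness* for $w$ is an arc of $H$ incident with $w$ whose other end is

- a terminal, if $w$ is moved;
- a moved vertex, if $w$ is not moved.

No arc is a witness for both of its ends. If it were, both ends would be non-terminals, so neither could be moved, by the first condition. This contradicts the second condition.

The vertex $w$ has a witness in each of the following situations.

**(i) $w$ is moved.** The number of terminals below $w$ is $\pi(w)/2$ in $\pi$ and $\rho(w)/2$ in $\rho$. These numbers differ, so $w$ is inverted with some terminal $s$. A terminal outside $M$ has both its levels below $a$ or both above $b$, so it cannot be inverted with $w$. Hence $s\in M$, and the arc between $w$ and $s$ is a witness.

**(ii) Some vertex $x$ crosses $\pi(w)$.** By (i), we may assume that $w$ is not moved. Then $x$ lies in $M$, is moved, and is inverted with $w$. The arc between them is a witness.

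**(iii) $w\in N^-[v]\cap C_j$ for some $v\in B_j$ with $\rho(v)<j$.** Again assume that $w$ is not moved. Then $w\ne v$. The arc $wv$ satisfies $\rho(w)=j>\rho(v)$ and $\eta(w)=\eta(v)=j$, so it belongs to $H$. It is a witness because $v$ is moved.

**(iv) $w\in N^+[v]\cap C_j$ for some $v\in B_j$ with $\rho(v)>j$.** This is symmetric to (iii).

**Step 3: counting.** By (ii), every vertex of $C_i$ has a witness when $i\in J\cap(a,b)$ and $i\ne j$. By (4) and (1), the number of vertices of $C_j$ that have a witness is therefore at most
$$|H|-\sum_{i\in J\cap(a,b),\ i\ne j}c_i<\lambda_j.$$
Statements (a), (b) and (c) now follow from (ii), (iii) and (iv), respectively. ∎

### 3.3 The reduction rule

Suppose that $c_j>6\lambda_j$ for some $j\in J$. Write $\lambda=\lambda_j$, and let
$$W=\{w\in C_j:\ |N^-[w]\cap C_j|\ge\lambda\ \text{ and }\ |N^+[w]\cap C_j|\ge\lambda\}.$$
By (D) applied to $T[C_j]$, each of the two conditions fails for at most $2\lambda$ vertices. Hence $|W|\ge c_j-4\lambda>2\lambda$.

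For $v\in B_j\setminus W$, let $p(v)$ and $q(v)$ be its numbers of in-neighbours and out-neighbours in $W$. Since $p(v)+q(v)>2\lambda$, at most one of them is less than $\lambda$. Define
$$
(p'(v),q'(v))=\begin{cases}
(p(v),\,2\lambda-p(v))&\text{if }p(v)<\lambda,\\
(2\lambda-q(v),\,q(v))&\text{if }q(v)<\lambda,\\
(\lambda,\lambda)&\text{otherwise.}
\end{cases}
$$
Then $p'(v)+q'(v)=2\lambda$, and
$$
\min(p'(v),\lambda)=\min(p(v),\lambda),\qquad \min(q'(v),\lambda)=\min(q(v),\lambda). \tag{5}
$$

**Rule.** Form $T'$ by replacing $W$ with a set $W'$ of $2\lambda$ new non-terminals, with arcs as follows.

1. On $W'$, put a tournament whose in- and out-degrees are all at least $\lambda-1$. For example, delete one vertex from a regular tournament on $2\lambda+1$ vertices.
2. Give each $v\in B_j\setminus W$ exactly $p'(v)$ in-neighbours and $q'(v)$ out-neighbours in $W'$, chosen arbitrarily.
3. For $x\notin B_j$, direct all arcs from $x$ to $W'$ if $\pi(x)<j$, and from $W'$ to $x$ if $\pi(x)>j$.

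Let $\pi'$ be the layout of $T'$ that puts $W'$ at level $j$ and otherwise agrees with $\pi$. When $\lambda=0$, the rule simply deletes $C_j$.

**Lemma 10.** The rule decreases the number of vertices. Moreover, $F_{\pi'}=F_\pi$ and $\operatorname{opt}(T',S)=\operatorname{opt}(T,S)$.

*Proof.* We have $|W'|<|W|$. The vertices of $W$ are clean and no new arc is backward, so $F_{\pi'}=F_\pi$. The marks and the numbers $c_i$ for $i\ne j$ are unchanged. Hence the threshold of level $j$ in $(T',\pi')$ is still $\lambda$.

Let $T_0=T-W=T'-W'$. Call a layout $\sigma$ of $T_0$ *admissible* if

- there is no vertex $x$ with $j$ strictly between $\pi(x)$ and $\sigma(x)$;
- every $v\in B_j\setminus W$ with $\sigma(v)<j$ has $p(v)<\lambda$;
- every $v\in B_j\setminus W$ with $\sigma(v)>j$ has $q(v)<\lambda$.

By (5), using $p',q'$ in place of $p,q$ gives the same definition.

Extend an admissible $\sigma$ to $T$ by putting $W$ at level $j$. If $\pi(x)<j$, then $\sigma(x)\le j$, and all arcs between $x$ and $W$ leave $x$, because the vertices of $W$ are clean. None of these arcs is backward. The case $\pi(x)>j$ is symmetric. So the extension has cost
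$$
|F_\sigma|+\sum_{v\in B_j\setminus W,\ \sigma(v)<j}p(v)+\sum_{v\in B_j\setminus W,\ \sigma(v)>j}q(v), \tag{6}
$$
where $F_\sigma$ is taken in $T_0$. The extension to $T'$ that puts $W'$ at level $j$ has cost given by the same expression with $p',q'$. By admissibility and (5), the two costs are equal.

It remains to show that each of $T$ and $T'$ has an optimal layout that is such an extension.

For $T$, take $\rho$ from Lemma 9. Since $c_j\ge\lambda$, part (a) shows that $j$ is uncrossed. Parts (b) and (c), together with the definition of $W$, show that $\rho$ puts all of $W$ at level $j$. Since $W\subseteq C_j$, they also give the last two conditions of admissibility.

For $T'$, apply Lemma 9 to $(T',\pi')$. The clean vertices of level $j$ include $W'$, so there are at least $2\lambda\ge\lambda$ of them. Every vertex of $W'$ has at least $\lambda$ vertices of $W'$ in each of its two closed neighbourhoods. The same argument therefore applies, with $W',p',q'$ in place of $W,p,q$.

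Thus both optima equal the minimum of (6) over admissible $\sigma$. ∎

**Proof of Proposition 7.** Apply the rule to one level at a time, recomputing the thresholds after each application, for as long as possible. By Lemma 10, there are at most $n$ applications, and they preserve both the optimum and the cost $f$ of the layout. Each takes polynomial time.

At the end, $c_j\le6\lambda_j$ for all $j\in J$, and hence $c_j\le 6\min(c_j,\lambda_j)$. Lemma 8, applied to the final layout, shows that there are at most $24f$ clean vertices. Every other non-terminal is an end of a backward arc, so there are at most $2f$ of them. ∎

## 4. A 5-approximation

**Algorithm.** List the terminals as $s_1,\dots,s_t$ and the non-terminals as $x_1,\dots,x_{n-t}$, each in non-decreasing order of in-degree in $T$. Call a layout *sorted* if its levels are non-decreasing along both lists. Output a cheapest sorted layout.

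This takes polynomial time: apply Lemma 6 to the $O(n^2)$ sets $\{s_1,\dots,s_p\}\cup\{x_1,\dots,x_q\}$.

The analysis needs an inequality in the spirit of Diaconis and Graham [5], for rankings with ties. For a layout $\pi$, let $n_i$ be the number of vertices at levels below $i$. To each non-empty level $i$ associate the interval
$$I_i=[n_i,\ n_{i+1}-1].$$
These intervals are disjoint and appear in the order of their indices. If a tournament $R$ has no backward arc in $\pi$, then its in-degrees $d_R$ satisfy
$$d_R(v)\in I_{\pi(v)}\quad\text{for all }v. \tag{7}$$

**Lemma 11.** Let $\pi,\tau$ be layouts of a tournament $R$ with $|\pi^{-1}(i)|=|\tau^{-1}(i)|$ for all $i$. Suppose that $\pi$ has no backward arcs. Then the number of backward arcs of $\tau$ is at most $\sum_v\delta(v)$, where $\delta(v)=\operatorname{dist}(d_R(v),I_{\tau(v)})$.

*Proof.* Every arc $uv$ has $\pi(u)\le\pi(v)$. We first compute $\delta$. If $\tau(v)=\pi(v)$, then $\delta(v)=0$.

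If $\tau(v)<\pi(v)$, then all $n_{\tau(v)+1}$ vertices of $\pi$-level at most $\tau(v)$ are in-neighbours of $v$. Hence
$$\delta(v)=d_R(v)-(n_{\tau(v)+1}-1)=1+|\{u: uv\in A(R),\ \pi(u)>\tau(v)\}|.$$

If $\tau(u)>\pi(u)$, let $o(u)$ be the number of out-neighbours of $u$ in its own $\pi$-level. Then $d_R(u)=n_{\pi(u)+1}-1-o(u)$. Since the two layouts have the same level sizes,
$$\delta(u)=n_{\tau(u)}-d_R(u)=1+o(u)+|\{v:\pi(u)<\tau(v)<\tau(u)\}|.$$

Let $m$ be the number of vertices on which $\pi$ and $\tau$ differ. Summing gives
$$\sum_v\delta(v)=m+|E_1|+|E_2|+|E_3|, \tag{8}$$
where
$$
\begin{aligned}
E_1&=\{uv\in A(R):\tau(v)<\pi(u)\},\\
E_2&=\{(u,v)\in V(R)^2:\pi(u)<\tau(v)<\tau(u)\},\\
E_3&=\{uv\in A(R):\pi(u)=\pi(v)<\tau(u)\}.
\end{aligned}
$$

Put $U_i=\{u:\pi(u)=i<\tau(u)\}$ and $D_i=\{v:\tau(v)=i<\pi(v)\}$. Then $\sum_i(|U_i|+|D_i|)=m$. Every arc inside a set $D_i$ belongs to $E_1$, and every arc inside a set $U_i$ belongs to $E_3$.

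An arc $uv$ with $\tau(u)>\tau(v)$ is of one of four types.

1. $\tau(v)<\pi(u)$. The arc belongs to $E_1$. It lies inside no $D_i$, since $\tau(u)\ne\tau(v)$.
2. $\tau(v)>\pi(u)$. Then $(u,v)\in E_2$.
3. $\tau(v)=\pi(u)=\pi(v)$. The arc belongs to $E_3$. It lies inside no $U_i$, since $\tau(v)=\pi(v)$.
4. $\tau(v)=\pi(u)<\pi(v)$. Then $u\in U_i$ and $v\in D_i$ for $i=\pi(u)$.

So the number of these arcs is at most
$$|E_1|+|E_2|+|E_3|+\sum_i\left(|U_i||D_i|-\binom{|U_i|}2-\binom{|D_i|}2\right).$$
Since $xy-\binom x2-\binom y2=\frac12\big(x+y-(x-y)^2\big)$, the last sum is at most $m/2$. Now (8) completes the proof. ∎

**Proof of Theorem 2.** Let $\pi$ be an optimal layout of $T$, of cost $f$, and let $I_i$ be its intervals. Let $R$ be obtained from $T$ by reversing the arcs of $F_\pi$. Then $R$ has no backward arc in $\pi$, and the in-degrees in $T$ and $R$ satisfy
$$\sum_v|d_T(v)-d_R(v)|\le2f. \tag{9}$$
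For a layout $\sigma$ with the same level sizes as $\pi$, put
$$\Phi(\sigma)=\sum_v\operatorname{dist}(d_T(v),I_{\sigma(v)}).$$
By (7) and (9), $\Phi(\pi)\le2f$.

If an interval $I$ lies to the left of an interval $I'$, then $x\mapsto\operatorname{dist}(x,I)-\operatorname{dist}(x,I')$ is non-decreasing. Consequently, if $u$ precedes $v$ in one of the two lists but $\sigma(u)>\sigma(v)$, exchanging their levels does not increase $\Phi$. The result is again a layout with the same level sizes.

Each such exchange strictly increases $\sum_v\sigma(v)\cdot(\text{index of }v\text{ in its list})$. Starting from $\pi$, repeated exchanges therefore end in a sorted layout $\tau$ with $\Phi(\tau)\le2f$. By (9),
$$\sum_v\operatorname{dist}(d_R(v),I_{\tau(v)})\le\Phi(\tau)+2f\le4f.$$

Lemma 11 shows that $\tau$ has at most $4f$ backward arcs in $R$. All but $f$ arcs of $T$ are arcs of $R$, so $\tau$ has cost at most $5f$ in $T$. The layout found by the algorithm is no more expensive, and its backward arcs form a solution by Lemma 5. ∎

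## 5. Completing the kernel

The following lemma is due to Jana et al. [9], who use the conflict-packing method of Paul, Perez and Thomassé [11]. We give a proof for completeness.

**Lemma 12.** In polynomial time, one can either correctly answer No or transform $(T,S,k)$ into an equivalent instance $(T_1,S',k')$ with $0\le k'\le k$ and $|S'|\le4k'$.

*Proof.* Suppose that $|S|>4k$. It suffices to answer No or to produce an equivalent instance with fewer vertices and no larger parameter, since this step can then be repeated.

Greedily find a maximal family $\mathcal P$ of arc-disjoint directed triangles, each containing a terminal. If $|\mathcal P|>k$, answer No. Otherwise, the set $Y$ of terminals lying on no triangle of $\mathcal P$ has size greater than $k$.

By maximality, every directed triangle through $y\in Y$ shares an arc with a triangle of $\mathcal P$. This must be the arc opposite $y$. In particular, no directed triangle contains two vertices of $Y$.

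Form a bipartite graph between $Y$ and $A(T)$, joining $y$ to an arc $uv$ when $y\to u\to v\to y$ is a directed triangle. A matching in this graph gives arc-disjoint triangles through terminals. Compute a maximum matching, and answer No if its size exceeds $k$.

Otherwise some $y_0\in Y$ is unmatched. Let $Z\subseteq Y$ consist of $y_0$ and all vertices of $Y$ reachable from it by alternating paths. Let $E\subseteq A(T)$ be the neighbourhood of $Z$. There is no augmenting path, so every element of $E$ is matched to a vertex of $Z$. In particular, $|E|\le k$.

For every vertex $v$, the tournament $T[Z\cup\{v\}]$ has no directed triangle and is thus transitive. Write $Z=\{z_1,\dots,z_r\}$ in transitive order. The remaining vertices split into sets $V_0,\dots,V_r$, where the in-neighbours in $Z$ of a vertex of $V_i$ are exactly $z_1,\dots,z_i$. Consider the ordered partition
$$V_0,\ \{z_1\},\ V_1,\ \dots,\ \{z_r\},\ V_r.$$
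No arc incident with $Z$ goes backward. An arc from $V_i$ to $V_h$ forms a directed triangle with a vertex of $Z$ exactly when $h<i$. So the arcs going backward between parts are exactly those of $E$. It follows that
$$\operatorname{opt}(T,S)=|E|+\sum_{i=0}^r\operatorname{opt}(T[V_i],S\cap V_i). \tag{10}$$
For "$\le$", every cycle of $T-E$ lies within one $V_i$. For "$\ge$", the matching gives $|E|$ arc-disjoint triangles through terminals that use no arc inside any $V_i$.

Now reverse the arcs of $E$, delete $Z$, and decrease $k$ by $|E|$. Every cycle of the new tournament lies within one $V_i$, so by (10) the optimum decreases by exactly $|E|$. The new instance is equivalent and has fewer vertices. ∎

**Proof of Theorem 1.** Apply Lemma 12, obtaining $(T_1,S',k')$ unless it answers No. By Section 4, compute a layout of cost $f\le5\operatorname{opt}(T_1,S')$. If $f>5k'$, answer No. Otherwise, Proposition 7 gives an equivalent instance with at most
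$$|S'|+26f\le4k'+130k'=134k'$$
vertices. ∎

## 6. Small cuts and the exact algorithm

**Proof of Theorem 4.** A $k$-cut of a semicomplete digraph is a $k$-cut of each of its spanning tournaments. So it suffices to consider a tournament $T$. We show that there are at most $e^{4\sqrt{2k}}$ $k$-cuts of each size.

Fix a $k$-cut $X_0$, and let $Y_0=V(T)\setminus X_0$. Number the vertices of $X_0$ by $1,2,\dots$ in non-decreasing order of their out-degree $d^+_{X_0}$ in $T[X_0]$. Separately, number the vertices of $Y_0$ by $1,2,\dots$ in non-decreasing order of their in-degree $d^-_{Y_0}$ in $T[Y_0]$. Let $r(v)$ be the number given to $v$. By (D),
$$r(v)\le2d^+_{X_0}(v)+1\quad(v\in X_0),\qquad r(v)\le2d^-_{Y_0}(v)+1\quad(v\in Y_0).$$

Let $X$ be any $k$-cut with $|X|=|X_0|$. Put $P=X_0\setminus X$, $Q=X\setminus X_0$ and $m=|P|=|Q|$. The arcs from $P$ to $X_0\setminus P$, from $Y_0\setminus Q$ to $Q$, and from $P$ to $Q$ all enter $X$. The arcs from $Q$ to $P$ enter $X_0$. Since $e(P,Q)+e(Q,P)=m^2$,
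$$e(P,X_0\setminus P)+e(Y_0\setminus Q,Q)+m^2\le2k.$$
Each of $P$ and $Q$ spans $\binom m2$ arcs. Therefore
$$
\begin{aligned}
\sum_{v\in P\cup Q}r(v)&\le2\Big(e(P,X_0\setminus P)+e(Y_0\setminus Q,Q)+2\tbinom m2\Big)+2m\\
&=2\Big(e(P,X_0\setminus P)+e(Y_0\setminus Q,Q)+m^2\Big)\le4k.
\end{aligned}
$$

Thus $X$ is determined by a pair $(r(P),r(Q))$ of sets of positive integers whose total sum is at most $4k$. If $k=0$, there is one such pair. If $k>0$, then for every $x>0$ the number of such pairs is at most
$$e^{4kx}\prod_{i\ge1}(1+e^{-ix})^2\le\exp\Big(4kx+\frac2{e^x-1}\Big)\le\exp\Big(4kx+\frac2x\Big).$$
Taking $x=1/\sqrt{2k}$ gives $e^{4\sqrt{2k}}$. ∎

As observed in [8], the $k$-cuts of a digraph can be listed with polynomial delay. One decides the membership of the vertices one at a time, and uses a minimum-cut computation to discard every partial choice that has no extension to a $k$-cut.

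**Proof of Theorem 3.** Every arc entering a prefix of a layout is backward. Hence all prefixes of a layout of cost at most $k$ are $k$-cuts. List all $k$-cuts and apply Lemma 6 to this family.

By Lemma 5 and Theorem 4, this finds a solution of size at most $k$, if one exists, in time $2^{O(\sqrt k)}n^{O(1)}$. Since $xy\le x^2+y^2$, this is at most $2^{O(\sqrt k)}+n^{O(1)}$. ∎

Theorem 4 also applies to two other problems. The *width* of a linear ordering of a digraph is the maximum number of arcs entering a prefix. Its *arrangement cost* is the sum of these numbers over all prefixes. The problems Cutwidth and Optimal Linear Arrangement ask for an ordering of width at most $k$ and of arrangement cost at most $k$, respectively.

**Corollary 13.** On semicomplete digraphs, Cutwidth can be solved in time $2^{O(\sqrt k)}n^{O(1)}$, and Optimal Linear Arrangement in time $2^{O(k^{1/3})}n^{O(1)}$.

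*Proof.* We use the algorithms of [8] with the bound of Theorem 4. An ordering of width at most $k$ is a chain of $k$-cuts from $\varnothing$ to the whole vertex set that grows one vertex at a time. Such a chain can be found by a graph search on the list of $k$-cuts.

It is shown in [8] that an ordering of arrangement cost at most $k$ has width at most $(4k)^{2/3}$. So the second problem is a shortest-path problem on the list of $\lfloor(4k)^{2/3}\rfloor$-cuts, where each cut is weighted by the number of arcs entering it. ∎

This removes a factor $\sqrt{\log k}$ from both exponents in [8]. Under the Exponential Time Hypothesis, the exponents in Corollary 13 are optimal up to constant factors: Barbero, Paul and Pilipczuk [2] rule out running times $2^{o(\sqrt k)}n^{O(1)}$ and $2^{o(k^{1/3})}n^{O(1)}$, respectively.
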